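\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ov}{\overline}

\title{Clique Partitions of Graphs of \\ Large Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cp(H)$ be the least number of cliques that partition the edges of a graph $H$, and let $f(n,\Delta)$ be the maximum of $\cp(\ov G)$ over all $n$-vertex graphs $G$ of maximum degree at most $\Delta$. For $\Delta=n^{\alpha}$, results of Cavers and Verstra\"ete and of Conlon, Fox and Sudakov place the exponent of $f(n,\Delta)$ between $\max\{1,2\alpha\}$ and $(4+2\alpha)/3$. These values differ for every $0<\alpha<1$. We show that
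\[ f(n,n^{\alpha})=n^{1+\alpha+o(1)} \qquad \mbox{for all } 1/3\le \alpha\le 1. \]
More precisely, $f(n,\Delta)$ is $\Omega(n\Delta/\log^2 n)$ and $O(n^{4/3}+n\Delta\log\log n)$ for all $1\le\Delta\le n$. For $0<\alpha<1/3$ this improves both of the known bounds, but does not close the gap.

We also determine the clique partition number of the random graph $G(n,1-q)$ up to logarithmic factors when $n^{-2/3}\le q\le 1/8$.
\end{abstract}

\section{Introduction}

Erd\H os, Goodman and P\'osa~\cite{EGP} proved that the edges of any $n$-vertex graph can be partitioned into at most $n^2/4$ cliques. For graphs that are nearly complete one expects to need far fewer. The complete graph itself needs only one, but by the de Bruijn-Erd\H os Theorem~\cite{dBE} the removal of a single edge raises this number to $n-1$. This paper is about how the number grows as more edges are removed.

We write $\cp(H)$ for the least number of cliques that partition the edge set of $H$, and $\ov G$ for the complement of $G$. Logarithms are natural, $[n]:=\{1,\dots,n\}$, and
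\[ \lambda(x):=\log\log(x+16). \]
Thus $\lambda$ is increasing and $\lambda(x)\ge1$ for $x\ge0$.

\bigskip

{\bf Definition.} For an integer $n\ge1$ and a real $\Delta\ge1$, let $f(n,\Delta)$ be the maximum of $\cp(\ov G)$ over all graphs $G$ on $n$ vertices with maximum degree at most $\Delta$.

\bigskip

The case $\Delta=1$ goes back to Orlin~\cite{O}, and Gregory, McGuinness and Wallis~\cite{GMW} partitioned the complement of a perfect matching into $O(n\log\log n)$ cliques. The problem for growing $\Delta$ was taken up by Cavers and Verstra\"ete~\cite{CV}. For $\Delta=n^{\alpha}$ with $0<\alpha<1$ fixed, they gave a lower bound of order $\Delta^2$ (see also Erd\H os, Faudree and Ordman~\cite{EFO}). They also gave the upper bound $O(n^{3/2}\Delta^{1/2}\log^2n)$, assuming that certain Steiner systems exist. The best previous upper bound comes from the following unconditional result.

\begin{theorem}\label{cfs} {\bf (Conlon-Fox-Sudakov \cite{CFS})}
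If $G$ has $n$ vertices and $m\ge\sqrt n$ edges, then $\cp(\ov G)=O((mn)^{2/3})$.
\end{theorem}

Hence the order of $f(n,\Delta)$ was known to lie between $n+\Delta^2$ and $n^{4/3}\Delta^{2/3}$. For $\Delta=\sqrt n$, for example, these bounds are $n$ and $n^{5/3}$.

\subsection{The exponent of $f(n,\Delta)$}

Our main result shows that neither bound has the right exponent.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for all $n\ge3$ and $1\le\Delta\le n$,
\begin{equation}\label{bounds}
\frac{c\,n\Delta}{\log^2n}\;\le\; f(n,\Delta)\;\le\; C\Bigl(n^{4/3}+n\Delta\,\lambda(n/\Delta)\Bigr).
\end{equation}
Consequently, $f(n,\Delta)=n^{1+o(1)}\Delta$ whenever $n^{1/3}\le\Delta\le n$.
\end{theorem}

In particular $f(n,\sqrt n)=n^{3/2+o(1)}$. The upper bound in (\ref{bounds}) is of smaller order than $n^{4/3}\Delta^{2/3}$ as soon as $\Delta\to\infty$ and $\Delta=o(n)$. We do not determine the exponent when $\Delta=n^\alpha$ and $\alpha<1/3$.

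The exponent in Theorem~\ref{cfs} arises as follows. If $K_n$ is partitioned into about $n^2/k^2$ cliques of size $k$, then each edge of $G$ spoils one clique, which can be repaired with about $k$ further cliques. The minimum of $n^2/k^2+mk$ has order $(mn)^{2/3}$. We instead adapt the partition to $G$, so that a spoiled clique typically contains many edges of $G$ and they share the cost of the repair.

\subsection{Very dense random graphs}

The lower bound in Theorem~\ref{main} holds for almost all graphs with a given number of edges.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that the following holds for $n\ge5$ and $1\le m\le\frac14{n\choose2}$. Among the graphs $G$ on $[n]$ with $m$ edges, the proportion with
\[ \cp(\ov G)\le \frac{c\,m}{\log^2n} \]
is at most $2^{1-m/4}$.
\end{theorem}

Guo, Patton and Warnke~\cite{GPW} found the order of magnitude of $\cp(G(n,p))$ when $p\gg n^{-2}$ is bounded away from $1$. In that range it is the number of edges divided by the square of the clique number. Our results cover $p$ tending to $1$.

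\begin{corollary}\label{random}
There are absolute constants $c,C>0$ such that if $n^{-2/3}\le q\le 1/8$, then with probability tending to $1$ as $n\to\infty$,
\[ \frac{c\,qn^2}{\log^2n}\le\cp(G(n,1-q))\le C\,qn^2\lambda(1/q). \]
\end{corollary}

Here the clique number is $O(q^{-1}\log n)$, which gives a lower bound of order only $q^2n^2/\log^2n$. Theorem~\ref{lower} has a different cause. There are too few ways to pack large edge-disjoint cliques into $K_n$ for most graphs $G$ to be left over by one of them.

\subsection{Organization}

In Section 2 we construct clique partitions for complements of graphs with small components. Section 3 contains the proof of the upper bound in Theorem~\ref{main}. In Section 4 we prove Theorem~\ref{lower}, and deduce the lower bound in Theorem~\ref{main} and Corollary~\ref{random}. All implied constants in these sections are absolute.

\section{Graphs with small components}

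For a prime $p$, a {\em line} in $\F_p^2$ will mean one of the $p^2$ sets $\{(x,ax+b):x\in\F_p\}$ with $a,b\in\F_p$. The line is {\em horizontal} if $a=0$. Two points with different first coordinates lie on exactly one line, and two points with the same first coordinate lie on none. This is the usual transversal design; see~\cite[Section 3.2]{AMMV} for its use in clique partitions, with polynomials of any degree.

We use Bertrand's Postulate in the form that $[M,2M]$ contains a prime for every real $M\ge1$. Cliques with fewer than two vertices are always discarded.

\subsection{A recursive construction}

The first lemma is a variant of the recursion used for matchings in~\cite{GMW} and for forests in~\cite{CV,CFS}.

\begin{lemma}\label{small}
Let $F$ be a graph on $n$ vertices whose components have orders $c_1,\dots,c_t$. Then
\[ \cp(\ov F)=O\Bigl(n\lambda(n)+\sum_{j=1}^t c_j^2\Bigr). \]
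\end{lemma}

\proof At most $\sum c_j^2$ edges of $\ov F$ have both ends in the same component of $F$, and we use each of them as a clique. What remains is the complete multipartite graph $K$ with classes of sizes $c_1,\dots,c_t$. It suffices to show that if $d\ge0$ is an integer and $n\le4\cdot2^{2^d}$, then
\begin{equation}\label{rec}
\cp(K)\le16(d+1)n+4\sum_{j}c_j^2,
\end{equation}
since we may take $d=O(\lambda(n))$. We use induction on $d$. If $d=0$ then $n\le8$, and $K$ has fewer than $16n$ edges.

Let $d\ge1$. Call a class {\em large} if it has at least $\sqrt n$ vertices, and {\em small} otherwise. We arrange the classes into groups. Each large class is a group by itself. Small classes are added to a group one at a time until it has at least $\sqrt n$ vertices, and then a new group is started. A group of small classes has fewer than $2\sqrt n$ vertices, and there are at most $\sqrt n+1\le2\sqrt n$ groups in all.

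Let $M=\max\{2\sqrt n,c_1,\dots,c_t\}$ and choose a prime $p\in[M,2M]$. Identify the vertices with distinct points of $\F_p^2$ so that two vertices have the same first coordinate exactly when they are in the same group. The lines partition the edges between different groups into cliques, and their number is
\[ p^2\le16n+4\sum_{j\ {\rm large}}c_j^2. \]
A large class spans no edge of $K$. Every other group has at most $2\sqrt n\le4\cdot2^{2^{d-1}}$ vertices. By induction these groups together need at most $16dn+4\sum_{j\ {\rm small}}c_j^2$ cliques, and (\ref{rec}) follows. \qed

\subsection{Placing components on horizontal lines}

Let $F$ be a graph with vertex set $X$ and $e(F)$ edges. For $v\in X$, let $c(v)$ be the order of the component of $F$ containing $v$, and put
\[ \sigma_i(F)=\sum_{v\in X}c(v)^i. \]
Given a coloring $x:X\to[k]$, let $F^x$ be the graph on $X$ in which $uv$ is an edge if $uv\notin E(F)$ and $x(u)\ne x(v)$. We will have to partition $F^x$ without using any pair of vertices of the same color. The first coordinate of each vertex is therefore prescribed, but we are free to choose the second.

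\begin{lemma}\label{local}
Let $k\ge2$, and let the colors $x(v)$, $v\in X$, be independent and uniform in $[k]$. Then
\[ \E\,\cp(F^x)=O\Bigl(k^2+\frac{\sigma_1(F)^2}{k^2}+\sigma_3(F)+e(F)\lambda(k)\Bigr). \]
\end{lemma}

\proof We may assume $X\neq\emptyset$. Write $\sigma_i=\sigma_i(F)$, and note that $\sigma_1\le\sigma_2\le\sigma_3$. First fix the coloring, and define
\[ W_i=\sum_{v:\,x(v)=i}c(v)\qquad\mbox{and}\qquad W=\max_{i\in[k]}W_i. \]
A component of $F$ is {\em rainbow} if its vertices have distinct colors. An edge of $F$ is {\em loose} if its component is not rainbow. Let $\ell$ be the number of loose edges. A {\em piece} is either a rainbow component with at least two vertices, or a single vertex of a component that is not rainbow. The pieces partition the non-isolated vertices of $F$.

We give each piece a {\em row} in $[W]$, so that pieces with a color in common get different rows. This is done greedily, taking the pieces in non-increasing order of size. Suppose we have reached a piece $R$ with $r$ vertices, and let $i$ be one of its $r$ colors. Every vertex $v$ in $R$ or in an earlier piece has $c(v)\ge r$. So at most $W/r$ of these vertices have color $i$, and one of them is in $R$. Hence at most $r(W/r-1)<W$ earlier pieces share a color with $R$, and a row is available.

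There are at most $W$ isolated vertices of each color. We give them rows in $\{W+1,\dots,2W\}$, again with different rows for vertices of the same color.

Let $M=\max\{k,2W\}$ and choose a prime $p\in[M,2M]$. Identify each vertex with the point of $\F_p^2$ whose coordinates are its color and its row. These points are distinct. Each line meets $X$ in a set $Y$ of at most $k$ vertices with distinct colors, and the graphs $\ov{F[Y]}$ partition the edges of $F^x$. There are three kinds of lines to consider.

\medskip

$\bullet$ The line is not horizontal. Then it meets each row at most once, so every edge of $F[Y]$ is loose. If there are $s$ such edges, we can delete at most $s$ vertices from $Y$ to obtain a clique of $\ov F$. Using the edges at the deleted vertices as cliques gives $\cp(\ov{F[Y]})\le1+sk$.

$\bullet$ The line is horizontal and is not one of the rows $1,\dots,W$. Then $Y$ consists of isolated vertices of $F$, and $\cp(\ov{F[Y]})\le1$.

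$\bullet$ The line is one of the rows $1,\dots,W$. The squares of the orders of the components of $F[Y]$ sum to at most $\sum_{v\in Y}c(v)$. So Lemma~\ref{small} gives $\cp(\ov{F[Y]})=O(|Y|\lambda(k)+\sum_{v\in Y}c(v))$.

\medskip

Each loose edge lies on at most one line, and the rows $1,\dots,W$ together contain at most $2e(F)$ vertices. Summing over the $p^2$ lines,
\begin{equation}\label{fixed}
\cp(F^x)=O\bigl(k^2+W^2+k\ell+\sigma_1+e(F)\lambda(k)\bigr).
\end{equation}

Now let the coloring be random. A component of order $r$ has at most $r^2$ edges, and it fails to be rainbow with probability at most $r^2/k$. The sum of $r^4$ over all components is $\sigma_3$, so $k\,\E\ell\le\sigma_3$. Each $W_i$ is a sum of independent random variables, with mean $\sigma_1/k$ and variance at most $\sigma_2/k$. Therefore
\[ \E W^2\le\frac{2\sigma_1^2}{k^2}+2\sum_{i=1}^k\E\Bigl(W_i-\frac{\sigma_1}{k}\Bigr)^2\le\frac{2\sigma_1^2}{k^2}+2\sigma_2. \]
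Taking expectations in (\ref{fixed}) proves the lemma. \qed

\section{Proof of the upper bound in Theorem \ref{main}}

We will map the vertices of $G$ at random into a plane whose order is a constant times $\max\{\Delta,n^{1/3}\}$. The vertices sent to one line typically induce a subgraph with small components. We apply Lemma~\ref{local} to each of these subgraphs separately, so a vertex receives a new row for every line through it.

\subsection{Random induced subgraphs}

The next lemma is a standard estimate for subcritical percolation.

\begin{lemma}\label{perc}
Let $G$ be a graph on $n$ vertices with maximum degree at most $\Delta$, where $\Delta\ge1$. Let $8\Delta\le h\le n$ and $\mu=n/h$. Form $X$ by taking each vertex independently with probability $1/h$, and let $F=G[X]$. Then
\[ \E\,e(F)\le\frac{n\Delta}{h^2},\qquad \E\,\sigma_3(F)=O(\mu),\qquad \E\bigl(\sigma_1(F)^2\bigr)=O(\mu^2). \]
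\end{lemma}

\proof The first bound is immediate. There are at most $4^{j-1}$ rooted plane trees on $j$ vertices, and each has at most $\Delta^{j-1}$ embeddings in $G$ that send the root to a given vertex $v$. So $v$ lies in at most $(4\Delta)^{j-1}$ connected sets of $j$ vertices. If $v\in X$ and $c(v)\ge j$, then one of these sets is contained in $X$. This has probability at most $(4\Delta)^{j-1}h^{-j}\le2^{1-j}/h$. Hence
\[ \E\,\sigma_3(F)\le\E\,\sigma_4(F)\le\mu\sum_{j\ge1}j^4\,2^{1-j}=O(\mu). \]
By H\"older's Inequality, $\sigma_1(F)^2\le|X|^{3/2}\sigma_4(F)^{1/2}$. Since $\mu\ge1$, we have $\E|X|^3\le\mu^3+3\mu^2+\mu\le5\mu^3$. The Cauchy-Schwarz Inequality now gives
\[ \E\bigl(\sigma_1(F)^2\bigr)\le\bigl(\E|X|^3\bigr)^{1/2}\bigl(\E\,\sigma_4(F)\bigr)^{1/2}=O(\mu^2), \]
as required. \qed

\subsection{The induction}

Put $g(n,\Delta)=n^{4/3}+n\Delta\,\lambda(n/\Delta)$. We prove by induction on $n$ that, for a suitable absolute constant $C$,
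\begin{equation}\label{goal}
f(n,\Delta)\le C\,g(n,\Delta)\qquad\mbox{for every real }\Delta\ge n^{1/4}.
\end{equation}
This suffices, because for smaller $\Delta$ it gives $f(n,\Delta)\le f(n,n^{1/4})=O(n^{4/3})$.

Let $G$ have $n$ vertices and maximum degree at most $\Delta$, and let $D=\max\{\Delta,n^{1/3}\}$, so that $nD\le g(n,\Delta)$. If $n\le2^{70}D$, then $\cp(\ov G)\le n^2\le2^{70}g(n,\Delta)$. This includes the base of the induction, and we now assume $n>2^{70}D$.

Choose a prime $h\in[8D,16D]$, and set
\[ \mu=n/h\qquad\mbox{and}\qquad k=\lfloor\sqrt\mu\rfloor. \]
Then $2^{33}\le k\le n/\Delta$ and $\mu/4\le k^2\le\mu$. Since $n\le D^3$, we also have $k^2\le n/D\le D^2$. Thus $k\le h$, and we may regard $[k]$ as a subset of $\F_h$.

Give the vertices $v$ independent uniform points $(x(v),y(v))\in[k]\times\F_h$. We call $x(v)$ the color of $v$. For $a,b\in\F_h$, let
\[ X_{a,b}=\{v:y(v)=ax(v)+b\}\qquad\mbox{and}\qquad F_{a,b}=G[X_{a,b}]. \]
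Two vertices of different colors lie together in exactly one set $X_{a,b}$. So the edges of $\ov G$ whose ends have different colors can be partitioned into
\[ Z=\sum_{a,b\in\F_h}\cp(F_{a,b}^{\,x}) \]
cliques. If $V_1,\dots,V_k$ are the color classes, then
\begin{equation}\label{split}
\cp(\ov G)\le Z+\sum_{i=1}^k\cp\bigl(\ov{G[V_i]}\bigr).
\end{equation}

Fix $a$ and $b$. The points $(x(v),\,y(v)-ax(v)-b)$ are again independent and uniform in $[k]\times\F_h$. Hence $X_{a,b}$ is distributed as the set $X$ in Lemma~\ref{perc}, and it is independent of the coloring. We apply Lemma~\ref{local} conditionally on $X_{a,b}$, and then Lemma~\ref{perc}, to get
\[ \E\,\cp(F_{a,b}^{\,x})=O\Bigl(k^2+\frac{\mu^2}{k^2}+\mu+\frac{n\Delta}{h^2}\lambda(k)\Bigr)=O\Bigl(\mu+\frac{n\Delta}{h^2}\lambda(n/\Delta)\Bigr). \]
As $h^2\mu=nh\le16nD$, it follows that $\E Z\le C_1\,g(n,\Delta)$, where $C_1$ is an absolute constant that does not depend on $C$.

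We claim that some outcome has the following three properties:
\begin{center}
\begin{tabular}{lp{4in}}
(a) & $Z\le2C_1\,g(n,\Delta)$; \\
(b) & $|V_i|\le n/16$ for every $i$; \\
(c) & $G[V_i]$ has maximum degree at most $\Delta/2$ for every $i$.
\end{tabular}
\end{center}
By Markov's Inequality, (a) fails with probability at most $1/2$. A union bound over colors and sets of vertices shows that (b) fails with probability at most
\[ k\,2^nk^{-n/16}\le n2^{-n}<1/4. \]
A union bound over vertices and sets of their neighbors shows that (c) fails with probability at most
\[ n\,2^\Delta k^{-\Delta/2}\le\Delta^4\,2^{-15\Delta}<1/4. \]
This proves the claim.

Fix such an outcome, and let $n_i=|V_i|$. By (b) we have $\Delta/2\ge n_i^{1/4}$, so by (c) the induction hypothesis applies to each nonempty $G[V_i]$ with $\Delta/2$ in place of $\Delta$. Also $2n_i/\Delta\le n/\Delta$, and therefore
\[ \sum_{i=1}^k g(n_i,\Delta/2)\le n\Bigl(\frac n{16}\Bigr)^{1/3}+\frac{n\Delta}{2}\,\lambda(n/\Delta)\le\frac12\,g(n,\Delta). \]
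Now (\ref{split}) and (a) give $\cp(\ov G)\le(2C_1+C/2)\,g(n,\Delta)$. This proves (\ref{goal}) with $C=\max\{2^{70},4C_1\}$. \qed

\section{Proof of Theorem \ref{lower}}

A clique partition of $\ov G$ determines $G$, so it is enough to show that a partition into few cliques has a short description. We list the cliques in a random order and name only a few vertices of each. The remaining vertices can then be recovered from the cliques listed earlier.

Exposure in a random order was used for counting by Radhakrishnan~\cite{R}, and was applied to designs and linear spaces by Linial and Luria~\cite{LL} and by Kwan, Sah and Sawhney~\cite{KSS}. Locating a large set from a small subset of it is an idea of Kleitman and Winston~\cite{KW}. The closest work to this section is that of Acan and Kahn~\cite{AK}, who bounded the number of packings of large cliques in order to show that $G(n,1/2)$ has no dense packing of nearly maximum cliques.

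Throughout this section, $N={n\choose2}$ and $L=\log n$.

\subsection{Encoding a clique partition}

\begin{lemma}\label{code}
Let $n\ge5$, $1\le m<N$ and $b>0$, and put
\[ T=36\,bL\Bigl(1+\log\Bigl(1+\frac{n^2}{bL^2}\Bigr)\Bigr). \]
The number of graphs $G$ on $[n]$ with $m$ edges and $\cp(\ov G)\le b$ is at most
\[ n^{2T}\sum_{j\le m/2}{N\choose j}. \]
\end{lemma}

\proof Fix such a graph $G$ and a clique partition $P$ of $\ov G$ with $1\le|P|\le b$. We regard cliques and edges as sets of vertices. Every pair of vertices lies in exactly one member of $Q=P\cup E(G)$.

Give the members $A$ of $Q$ independent times $\tau_A$, uniform in $(0,1)$. These are distinct with probability $1$. Let $G_0$ be the set of edges of $G$ with time less than $1/2$. For $B\in P$, let $S_B$ consist of the smallest
\[ t_B=\min\bigl\{|B|,\lceil8L/\tau_B\rceil\bigr\} \]
elements of $B$. Say that a pair of vertices is {\em known before $B$} if it belongs to $G_0$, or lies in a clique of $P$ whose time is less than $\tau_B$. We claim that the times can be chosen so that
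\begin{center}
\begin{tabular}{lp{4.1in}}
(i) & $|G_0|\le m/2$; \\
(ii) & $\sum_{B\in P}t_B\le T$; \\
(iii) & whenever $B\in P$, $S_B\ne B$ and $v\notin B$, some pair $uv$ with $u\in S_B$ is known before $B$.
\end{tabular}
\end{center}

By symmetry, (i) fails with probability at most $1/2$.

For (ii), write $\log^+z=\max\{0,\log z\}$, so that $\log^+z\le\log(1+z^2)$. Since $L\ge1$,
\begin{align*}
\E\,t_B&\le1+\int_0^1\min\{|B|,8L/\tau\}\,d\tau \\
&\le1+8L\Bigl(1+\log^+\frac{|B|}{8L}\Bigr)\;\le\;9L\Bigl(1+\log\Bigl(1+\frac{|B|^2}{L^2}\Bigr)\Bigr).
\end{align*}
The cliques are edge-disjoint and have at least two vertices, so
\[ \sum_{B\in P}|B|^2\le2\sum_{B\in P}|B|(|B|-1)\le 2n^2. \]
To use this bound we keep the sharper estimate $\log^+(|B|/8L)\le\log(1+|B|^2/(2L^2))$ in the last step above. Jensen's Inequality then gives
\[ \E\sum_{B\in P}t_B\le9L|P|\Bigl(1+\log\Bigl(1+\frac{n^2}{|P|L^2}\Bigr)\Bigr)\le\frac T4, \]
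where the second inequality holds because $z\log(1+a/z)$ increases with $z$ for each $a>0$. By Markov's Inequality, (ii) fails with probability at most $1/4$.

For (iii), fix $B\in P$ and $v\notin B$, and condition on $\tau_B=\tau$. This determines $S_B$. Suppose $S_B\ne B$, so that $t_B\ge8L/\tau$. For $u\in S_B$, let $A_u$ be the member of $Q$ containing $u$ and $v$. It is different from $B$, and so it meets $B$ only in $u$. Hence the sets $A_u$ are distinct, and their times remain independent and uniform. If $A_u$ has time less than $\tau/2$, then $uv$ is known before $B$, whether $A_u$ is a clique of $P$ or an edge of $G$. So (iii) fails for $B$ and $v$ with probability at most
\[ (1-\tau/2)^{8L/\tau}\le n^{-4}. \]
There are at most $n^3$ choices of $B$ and $v$, so (iii) fails with probability at most $1/n$. Since $1/2+1/4+1/n<1$, the claim follows.

Fix times satisfying (i)--(iii). Write down the sets $S_B$ in increasing order of time, and attach one of three marks to each vertex written. The mark says that the vertex is not the last of its set, or that it is the last and $S_B=B$, or that it is the last and $S_B\ne B$. By (ii) this is a word of length at most $T$ over an alphabet of size $3n$. There are at most $(3n+1)^T\le n^{2T}$ such words.

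The word and the set $G_0$ determine the cliques of $P$ one after another. Indeed, suppose the cliques before $B$ have been found. Then we can tell which pairs are known before $B$. If $S_B=B$, the mark says so. Otherwise
\[ B=S_B\cup\{v\notin S_B:\mbox{no pair $uv$ with $u\in S_B$ is known before $B$}\}, \]
by (iii) and the fact that no pair inside $B$ is known before $B$. Finally, $G$ consists of the pairs not covered by $P$. By (i) there are at most $\sum_{j\le m/2}{N\choose j}$ choices for $G_0$, and the lemma follows. \qed

\subsection{Counting the graphs}

Let $\rho=N/m\ge4$. For $1\le j\le m$,
\[ {N\choose j}\Big/{N\choose j-1}=\frac{N-j+1}{j}\ge\rho-1\ge\sqrt\rho\ge2. \]
Summing a geometric series, we obtain
\begin{equation}\label{half}
\sum_{j\le m/2}{N\choose j}\le2\rho^{-m/4}{N\choose m}.
\end{equation}
Choose $0<c<1$ so small that $72c\,(2+\log(5/c))\le1/8$, and apply Lemma~\ref{code} with $b=cm/L^2$. Since $n^2\le4N$, we have $1+n^2/(bL^2)\le5\rho/c$. Using $\log\rho\ge1$,
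\[ \log\bigl(n^{2T}\bigr)=2TL\le72cm\bigl(1+\log(5/c)+\log\rho\bigr)\le\frac m8\log\rho. \]
Together with (\ref{half}), this shows that the proportion of graphs with $\cp(\ov G)\le b$ is at most $2\rho^{-m/8}\le2^{1-m/4}$. This proves Theorem~\ref{lower}. \qed

\subsection{Proofs of Corollary \ref{random} and the lower bound in Theorem \ref{main}}

Let $L^2/(8n)\le q\le1/8$ and $G=G(n,q)$. By Chernoff's Inequality, with probability $1-o(1)$ the graph $G$ has maximum degree at most $2qn$ and has between $qN/2$ and $2qN\le N/4$ edges. Given its number of edges, $G$ is uniformly distributed. So Theorem~\ref{lower} shows that with probability $1-o(1)$, uniformly in $q$,
\begin{equation}\label{whp}
G\mbox{ has maximum degree at most }2qn\quad\mbox{and}\quad\cp(\ov G)\ge\frac{cqN}{2L^2}.
\end{equation}

If $q\ge n^{-2/3}$, then $n^{4/3}\le qn^2$. Corollary~\ref{random} follows from (\ref{whp}) and the upper bound in (\ref{bounds}) with $\Delta=2qn$.

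If $n$ is large and $L^2\le\Delta\le n$, then (\ref{whp}) with $q=\Delta/(8n)$ gives the lower bound in (\ref{bounds}). In the remaining cases $\Delta<L^2$ or $n$ is bounded, and it is enough to show that $f(n,\Delta)\ge n-1$. Let $G$ have a single edge. Adding this edge to a clique partition of $\ov G$ gives a partition of $K_n$ into proper cliques, and by the de Bruijn-Erd\H os Theorem~\cite{dBE} every such partition has at least $n$ members. This completes the proof of Theorem~\ref{main}. \qed

\section{Concluding remarks}

$\bullet$ {\bf Smaller degrees.} For $0\le\alpha<1/3$, Theorem~\ref{main} leaves the exponent of $f(n,n^\alpha)$ between $1+\alpha$ and $4/3$. The term $n^{4/3}$ comes from the requirement $k\le h$ in Section 3.2, where $n$ is about $k^2h$. We do not know whether $f(n,\Delta)=n^{1+o(1)}\Delta$ for all $\Delta$.

\bigskip

$\bullet$ {\bf Partitions and coverings.} Alon~\cite{A} proved that if $G$ has maximum degree $\Delta\ge1$, then the edges of $\ov G$ can be covered by $O(\Delta^2\log n)$ cliques. By~\cite{GPW}, the clique covering and clique partition numbers of $G(n,p)$ have the same order when $p\gg n^{-2}$ is bounded away from $1$. For $p=1-n^{-\varepsilon}$ with $0<\varepsilon<1$ fixed, Alon's bound and (\ref{whp}) show that their ratio is $\Omega(n^{\varepsilon}/\log^3n)$ with probability tending to $1$.

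\bigskip

$\bullet$ {\bf Graphs with uneven degrees.} Theorem~\ref{cfs} needs only a bound on the number $m$ of edges of $G$, whereas Lemma~\ref{perc} uses the maximum degree. For $n\le m\le\frac14{n\choose2}$, the largest value of $\cp(\ov G)$ over all graphs with $m$ edges has order between $n+m$ and $(mn)^{2/3}$, up to logarithmic factors. Our results do not decide whether Theorem~\ref{cfs} is sharp in this generality. A natural test case is a random graph with $m$ edges on $(mn)^{1/3}$ of the vertices, with all other vertices isolated.

\end{document}
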